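\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}

\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\begin{center}
{\LARGE Partial domination - isolation below one third of the order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a connected graph $G$ on $n\ge 6$ vertices has isolation number $\iota(G)\le\frac{4n+\max\{p,4\}}{13}$, where $p\le\frac n3$ is a weighted count of the pendant copies of $K_2$ and $C_5$ in $G$. This bound is sharp and strengthens the bound $\frac n3$ of Caro and Hansberg. It shows that the asymptotically best constant for $2$-connected graphs is $\frac4{13}$, which answers a question of Boyer and Goddard. By the same method we obtain the sharp bound $\iota(G)\le\frac{3n+2}{10}$ for connected graphs of minimum degree at least $3$. Caro and Hansberg asked whether the asymptotically best constant for these graphs is $\frac27$; we show that it is $\frac3{10}$.
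\end{abstract}

\section{Introduction}

In partial domination, a set $D$ of vertices of a graph $G$ may leave some vertices undominated, as long as they induce a graph of a prescribed kind. If they form an independent set, then $D$ is called \emph{isolating}, and the least size of such a set is the \emph{isolation number} $\iota(G)$. The parameter is also known as the \emph{vertex-edge domination number} (see \cite{Pe}). The fundamental result on it is due to Caro and Hansberg \cite{CaHa} and, independently, to \.Zyli\'nski \cite{Zy}.

\begin{thm}[\cite{CaHa,Zy}]\label{thm-CH}
Every connected graph $G\ne C_5$ of order $n\ge3$ satisfies $\iota(G)\le \frac n3$.
\end{thm}

This theorem has analogues for the isolation of \emph{cycles} (see \cite{Bo}) and of \emph{cliques} (see \cite{BFK}). Its \emph{extremal graphs} are also known. Lema\'nska, Mora and Souto-Salorio \cite{LMS} found an infinite family of them, obtained by attaching a $K_2$ or a $C_5$ to each vertex of a connected graph. Boyer and Goddard \cite{BoGo} proved, with the help of a computer search, that there are only fourteen others. They asked for the asymptotically best bound for $2$-connected graphs.

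Another line of work concerns the \emph{minimum degree}. Let $f_c(\delta)$ be the limit superior of $\iota(G)/n$ over connected graphs $G$ of minimum degree $\delta$ and order $n\to\infty$. Caro and Hansberg showed that $f_c(1)=f_c(2)=\frac13$ and $\frac27\le f_c(3)\le\frac13$, and asked whether $f_c(3)=\frac27$ \cite[Problem 2]{CaHa}. Ziemann and \.Zyli\'nski \cite{ZiZy} proved $\iota(G)\le\frac{10}{31}n$ for connected cubic graphs of order $n>6$, and Goddard and Henning \cite{GoHe} proved $\iota(G)\le\frac{13}{41}n$ for minimum degree at least $4$. For large minimum degree, see \cite{BoCa,Pl}. As far as we know, no constant below $\frac13$ was available for all large $2$-connected graphs, or for all large connected graphs of minimum degree~$3$.

Here we replace the bound of Theorem \ref{thm-CH}, under the same hypotheses, by a sharp bound that moves from about $\frac4{13}n$ to $\frac13n$ as the number of attached copies of $K_2$ and $C_5$ grows (Theorem \ref{thm-main}). This answers the question of Boyer and Goddard. We then prove $\iota(G)\le\frac{3n+2}{10}$ for connected graphs of minimum degree at least $3$ (Theorem \ref{thm-deg3}) and obtain $f_c(3)=\frac3{10}$. For connected graphs, the latter bound improves on $\frac{10}{31}n$ when $n\ge9$ and on $\frac{13}{41}n$ when $n\ge12$, under a weaker hypothesis in both cases.

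The proofs use neither a computer nor the results above, but they borrow some ideas. Deleting a closed neighborhood, and paying for an exceptional component by selecting a vertex next to it, is the approach of \cite{Bo,BFK}. Keeping already dominated vertices available for selection is a standard device, used for isolation in \cite{GoHe}. Pendants and hooks come from \cite{BoGo,LMS}. Our extremal graphs are assembled, in the manner of the constructions in \cite{CaHa}, from pieces of the sporadic graphs of \cite{BoGo}.

\subsection{Notation}

Let $G=(V,E)$ be a finite simple graph of order $n(G)$, minimum degree $\delta(G)$ and maximum degree $\Delta(G)$. For $X\subseteq V$, the set $N(X)$ of \emph{neighbors} of $X$ consists of the vertices outside $X$ that are adjacent to a vertex of $X$, and $N[X]=X\cup N(X)$. We write $\partial X$ for the set of vertices of $X$ with a neighbor outside $X$. We identify $X$ with the subgraph it induces. Parameters such as $\iota(X)$ are computed in this subgraph, whereas $N$, $\partial$ and $\deg$ refer to $G$ unless stated otherwise.

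A set $D$ \emph{dominates} the vertices of $N[D]$ and \emph{covers} the edges with an end in $N[D]$. Thus $D$ is isolating if and only if it covers every edge. For $B\subseteq V$, let $\iota(G\mid B)$ be the least size of a set $D\subseteq V$ covering all edges with no end in $B$, and write $\iota(G\mid u)$ if $B=\{u\}$. Note that $\iota(G\mid B)\le\min\{\iota(G),\iota(G-B)\}$. We call $G$ \emph{critical} if $\iota(G\mid u)<\iota(G)$ for every $u\in V$.

Finally, $\iota^*(G)$ is the least size of a set covering all edges whose two ends have degree at least $3$. If $\delta(G)\ge3$, then $\iota^*(G)=\iota(G)$.

\subsection{The pendants of a graph}

A \emph{cell} of $G$ is a set $P\subseteq V$ inducing $K_2$ or $C_5$. Its \emph{weight} $w(P)=\iota(P)$ is $1$ or $2$, respectively, so $|P|=3w(P)-1$. A cell with exactly one neighbor is a \emph{pendant}, and this neighbor is its \emph{hook}. A family of pendants is \emph{separated} if their closed neighborhoods are pairwise disjoint. We define $p(G)$ as the largest total weight of a separated family. As $|N[P]|=3w(P)$ for every pendant $P$, we have
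\[0\le p(G)\le \frac{n(G)}3 .\]
A graph is \emph{reduced} if it is connected and each of its cells has at least two neighbors. Equivalently, it is connected, has no pendant, and is neither $K_2$ nor $C_5$.

\subsection{Structure of the paper}

Section 2 presents the pieces of our extremal graphs and some facts about cells.

Section 3 develops a decomposition that serves both main theorems and applies it to a smallest counterexample.

Section 4 contains the two upper bounds, their sharpness and their consequences.

Section 5 lists some questions that remain open.

\section{Basic examples and facts}

\begin{ex}\label{ex-graphs}
We shall use three graphs.
\begin{enumerate}
\item[(1)] The graph $A$, of order $6$, consists of a path $b_1a_1a_2b_2$ and two vertices $c_1,c_2$, each adjacent to $b_1$ and $b_2$. Its terminals are $c_1$ and $c_2$.
\item[(2)] The graph $F$, of order $13$, consists of $A$, a cycle $z_1z_2z_3z_4z_5z_1$ and two vertices $y_1,y_2$, where $y_i$ is adjacent to $c_i$ and $z_i$. Its terminals are $y_1$ and $y_2$.
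\item[(3)] The cubic graph $J$, of order $10$, consists of $A$, a triangle $d_1d_2g$, the edges $c_1d_1$ and $c_2d_2$, and a vertex $h$ adjacent to $a_1$, $a_2$ and $g$. Its terminal is $h$.
\end{enumerate}
\end{ex}

A copy of one of these graphs in $G$ is \emph{attached at its terminals} if its other vertices are incident with no further edges of $G$.

\begin{lem}\label{la-examples}
Let $D$ be an isolating set of $G$. For copies of $A$, $F$ and $J$ attached at their terminals, we have:
\begin{enumerate}
\item[(i)] $D$ meets $\{a_1,a_2,b_1,b_2\}$ in each such copy of $A$, and $|D\cap A|\ge2$ unless both $c_1$ and $c_2$ have a neighbor in $D\setminus A$;
\item[(ii)] $|D\cap F|\ge4$;
\item[(iii)] $|D\cap J|\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion holds because $a_1a_2$ is covered. If $c_2$, say, has no neighbor in $D\setminus A$, then $D\cap A$ covers the edges of the $5$-cycle $A-c_1$. No single vertex of $A$ does so.

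(ii) The set $D$ meets the cycle $z_1\ldots z_5$, since it covers $z_3z_4$. It has two vertices on this cycle if $y_1,y_2\notin D$. Together with (i), this gives $|D\cap F|\ge 0+2+2$, $1+1+2$ or $2+1+1$, according as $D$ contains $0$, $1$ or $2$ terminals.

(iii) To cover $a_1a_2$ and $d_1d_2$, the set $D$ contains some $x\in\{h,a_1,a_2,b_1,b_2\}$ and some $y\in\{g,d_1,d_2,c_1,c_2\}$. Suppose $D\cap J=\{x,y\}$. By symmetry, $x\in\{h,a_1,b_1\}$ and $y\in\{g,d_1,c_1\}$. If $y=c_1$, then the edge $d_2g$ forces $x=h$, and $c_2d_2$ is not covered. If $y\neq c_1$, then the edge $b_2c_2$ forces $x=b_1$, and $a_2b_2$ is not covered.
\end{proof}

\begin{lem}\label{la-cells}
Let $P$ be a cell of $G$, let $h\in N(P)$ and put $U=P\cup\{h\}$.
\begin{enumerate}
\item[(i)] $P$ is critical, and any $w(P)$ of its vertices form an isolating set of $P$. Moreover, $U$ has an isolating set of size $w(P)$ containing $h$.
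\item[(ii)] If $P$ is a pendant, then $\iota(G\mid h)=\iota(G)$.
\item[(iii)] If $|P|=5$ and $u\in P$, then $\iota(U-u)\le1$ or $U-u\cong C_5$. The latter holds for at most one $u\in P$.
\item[(iv)] Either $\iota(U\mid\partial U)<w(P)$, or $U=N[P']$ for a pendant $P'$ of $G$ with $w(P')=w(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first sentence is clear by inspection. For the second, let $u\in P$ be adjacent to $h$, and add $h$ to a minimum isolating set of $P-u$.

(ii) Let $D$ attain $\iota(G\mid h)$. If $h\in D$, then $D$ is isolating. Otherwise $D\cap P$ covers the edges of $P$, so $|D\cap P|\ge w(P)$. Replacing $D\cap P$ by $w(P)$ vertices of $P$ that include a neighbor of $h$ gives an isolating set of $G$.

(iii) Let $P-u$ be the path $x_1x_2x_3x_4$. If neither $\{x_2\}$ nor $\{x_3\}$ is isolating in $U-u$, then $h$ is adjacent to $x_1,x_4$ and not to $x_2,x_3$; that is, $U-u\cong C_5$. In this case $N(h)\cap P$ is $\{x_1,x_4\}$ or $\{x_1,u,x_4\}$, and either set determines $u$.

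(iv) Suppose $\iota(U\mid\partial U)\ge w(P)$. If $|P|=2$, then $U-\partial U$ has an edge, and its ends form the required pendant. Let $|P|=5$. If $P\cap\partial U=\emptyset$, take $P'=P$. Otherwise let $u\in P\cap\partial U$. By (iii), $P'=U-u$ is a $5$-cycle. It avoids $\partial U$ because $\iota(P_4)=1$, so it is a pendant with hook $u$.
\end{proof}

\section{Decompositions and reductions}

Throughout this section, $(\alpha,\beta)$ is a fixed one of the two pairs $(13,0)$ and $(18,2)$. The first pair leads to Theorem \ref{thm-main} and the second to Theorem \ref{thm-deg3}. Define the \emph{excess}
\[e(G\mid B)=\alpha\,\iota(G\mid B)+\beta\,\iota^*(G)-(4+\beta)\,n(G),\qquad e(G)=e(G\mid\emptyset).\]
Thus $e(K_2)=5+\frac\beta2$ and $e(C_5)=6$. Let $\pi(G)$ be the maximum of $\sum_P(e(P)-4)$ over all separated families of pendants $P$. If $\beta=0$, then $\pi(G)=p(G)$. If $\beta=2$, then $\pi(G)$ is twice the largest size of a separated family.

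Let $n_0$ be the least order of a reduced graph with excess at least $5$, with $n_0=\infty$ if there is no such graph. Our goal, reached in Section 4, is to show that $n_0=\infty$ for both pairs.

\subsection{Decompositions of connected graphs}

Let $G$ be connected. A \emph{start} is a triple $(X,D,B)$ of one of two kinds:
\begin{itemize}
\item $X=D=\emptyset$, and $B$ consists of a single vertex;
\item $B=\emptyset$, $\emptyset\ne X\subsetneq V$, and $D\subseteq X$ is an isolating set of $X$ that dominates $N(X)$.
\end{itemize}
With a start we associate the numbers
\[\nu=\alpha|D|+\beta\,\iota^*(X)-(4+\beta)|X|\qquad\text{and}\qquad r=|D|-\iota(X\mid\partial X)\ge0 .\]
Both are $0$ for a start of the first kind.

Given a start, put $Z=N(X)\cup B$, a nonempty set, and repeat the following step as long as possible. Take a component $H$ of $G-X-Z$ that has not been declared a unit and that, as a graph in its own right, has a pendant $P$ with hook $h$. Add $N_H(h)\setminus P$ to $Z$. Now $U=P\cup\{h\}$ is a component of $G-X-Z$, and we declare it a \emph{unit} with \emph{head} $h$.

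When the process stops, let $\U$ be the set of units and $\C$ the set of all other components of $G-X-Z$. Every member of $\C$ is a cell or a reduced graph. Every vertex of $Z\setminus B$ is dominated by $D$ or by a head. Put $\C^+=\{H\in\C : e(H)>0\}$.

A unit is \emph{heavy} if it has an edge whose two ends have degree at least $3$ and have no neighbor in $Z$. A heavy unit has six vertices, and its head dominates both ends of every such edge.

We now form two sets. Let $S$ consist of $D$, a minimum isolating set of each $H\in\C$, and the set given by Lemma \ref{la-cells}~(i) in each unit. Since $S$ contains all heads, it covers every edge with no end in $B$.

Let $S^*$ consist of $Z$, the heads of the heavy units, and sets attaining $\iota^*(X)$ and $\iota^*(H)$ for $H\in\C$. An edge not covered by $Z$ lies in $X$, in a unit or in a member of $\C$, and its ends have the same degrees there as in $G$. So $S^*$ covers every edge whose ends have degree at least $3$. Hence
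\[s=|S|-\iota(G\mid B)\qquad\text{and}\qquad s^*=|S^*|-\iota^*(G)\]
are nonnegative integers. Adding the contributions of $X$, $\U$, $\C$ and $Z$, and omitting the nonpositive ones of $\C\setminus\C^+$, we get
\begin{equation}\label{eq-basic}
e(G\mid B)\le\nu+\sum_{U\in\U}\nu(U)+\sum_{H\in\C^+}e(H)-4|Z|-\alpha s-\beta s^* .
\end{equation}
Here a unit $U=P\cup\{h\}$ contributes
\[\nu(U)=\begin{cases} w(P)&\text{if }\beta=0,\\ 2&\text{if $\beta=2$ and $U$ is heavy},\\ 0&\text{if $\beta=2$ and $U$ is not heavy.}\end{cases}\]
In all cases $\nu(U)\le e(P)-4\le2$.

The next lemma shows that if the two sums in \eqref{eq-basic} are large compared with $|Z|$, then $S$ can be improved by selecting vertices of $Z$.

\begin{lem}\label{la-key}
Let $G$ be a connected graph of order $n\le n_0$, decomposed from a start $(X,D,B)$. Let $k$ be the number of units that are not the closed neighborhood of a pendant of $G$.
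\begin{enumerate}
\item[(i)] Every reduced graph $H$ with $n(H)<n$ and $e(H)>0$ is critical and has $e(H)\le4$. In particular, all members of $\C^+$ are critical.
\item[(ii)] $s\ge r+k+|\C^+|-|Z|$.
\item[(iii)] $e(G\mid B)\le\nu-2r-(\alpha-8)s+\pi(G)$.
\item[(iv)] $e(G\mid u)\le\pi(G)$ for every vertex $u$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$.

(i) We have $e(H)\le4$ because $n(H)<n_0$. By induction, (iv) gives $e(H\mid u)\le\pi(H)=0<e(H)$ for every vertex $u$ of $H$, so $H$ is critical. Cells are critical by Lemma \ref{la-cells}~(i).

(ii) Take $Z$ together with a set attaining $\iota(W\mid\partial W)$ for each $W\in\{X\}\cup\U\cup\C$. This is an isolating set of $G$. By (i) and Lemma \ref{la-cells}~(iv), its size is at most $|S|+|Z|-r-k-|\C^+|$.

(iii) Begin with $Y=\emptyset$. As long as some vertex of $Z$ is adjacent to two members of $\C^+$ that have no neighbor in $Y$, add this vertex to $Y$. Let $j$ be the number of members of $\C^+$ with a neighbor in the final set $Y$, so that $j\ge2|Y|$. These members are critical, and they are not needed to dominate $Z\setminus B$. Thus adding $Y$ to $S$ allows us to save one vertex in each of them. It follows that $j-|Y|\le s$, and therefore also $|Y|\le s$.

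The other members $H$ of $\C^+$ have pairwise disjoint nonempty neighborhoods in $Z\setminus Y$. By (i), each of them satisfies $e(H)-2\le2|N(H)|$, unless it is a pendant of $G$. In that case $e(H)-2=2|N(H)|+(e(H)-4)$. Let $\pi_1$ be the sum of $e(H)-4$ over these pendants. As $e(H)\le6$ throughout $\C^+$,
\[\sum_{H\in\C^+}(e(H)-2)\le4j+2(|Z|-|Y|)+\pi_1\le2|Z|+6s+\pi_1 .\]
For each unit $U$ not counted by $k$, choose a pendant $P'$ with $U=N[P']$, and let $\pi_2$ be the sum of $e(P')-4$ over these. Then $\sum_{U\in\U}\nu(U)\le2k+\pi_2$. The pendants used in $\pi_1$ and $\pi_2$ form a separated family, so $\pi_1+\pi_2\le\pi(G)$. Now \eqref{eq-basic} gives
\[e(G\mid B)\le\nu+2\,(k+|\C^+|-|Z|)+6s-\alpha s+\pi(G),\]
and the expression in parentheses is at most $s-r$ by (ii).

(iv) Apply (iii) to the start $(\emptyset,\emptyset,\{u\})$.
\end{proof}

\subsection{Properties of a smallest counterexample}

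A cell is \emph{thin} if it consists of two adjacent vertices of degree $2$. By a decomposition \emph{at} a vertex $v$ we mean one obtained from the start $(\{v\},\{v\},\emptyset)$. It has $\nu=\alpha-4-\beta$, $r=1$ and $N(v)\subseteq Z$.

\begin{lem}\label{la-red}
Suppose that $n_0$ is finite, and let $G$ be a reduced graph of order $n_0$ with $e(G)\ge5$.
\begin{enumerate}
\item[(i)] No cell $P$ contains $w(P)$ vertices that dominate $N(P)$.
\item[(ii)] $\delta(G)\ge2$, and every cell with exactly two neighbors is thin.
\item[(iii)] The neighbors of a thin cell have degree at least $3$. In particular, $\Delta(G)\ge3$.
\item[(iv)] Let $P$ be a cell on five vertices, $h\in N(P)$ and $U=P\cup\{h\}$. Then $\iota(U-u)\le1$ for some $u\in P\cap\partial U$.
\item[(v)] In a decomposition at any vertex, $s=0$ and $|Z|\ge1+|\U|+|\C^+|$. Moreover, the sets $N(H)$ with $H\in\C^+$ are pairwise disjoint and have at least two vertices each.
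\end{enumerate}
\end{lem}

\begin{proof}
Note that $G\ne K_1$, since $e(K_1)<0$. As $\pi(G)=0$, Lemma \ref{la-key}~(iii) shows that
\begin{equation}\label{eq-start}
\text{every start in $G$ satisfies }\nu-2r\ge5 .
\end{equation}

(i) If $D$ were such a set, the start $(P,D,\emptyset)$ would have $\nu=e(P)\le6$ and $r\ge1$ by Lemma \ref{la-cells}~(i), contradicting \eqref{eq-start}.

(ii) A leaf and its neighbor would form a cell violating (i). Let $P$ be a cell with exactly two neighbors. By (i), $P$ is not a $5$-cycle, and neither of its two vertices is adjacent to both neighbors. So $P$ is thin.

(iii) Otherwise $G$ has a path $abc$ of vertices of degree $2$. As $K_3$ is not reduced, $a$ and $c$ are not adjacent. Let $x$ and $z$ be their respective neighbors other than $b$, possibly $x=z$. Then $X=\{x,a,b,c,z\}$ induces $C_4$, $P_5$ or $C_5$. We have $X\ne V$, since $e(C_4)<0$ and the other two graphs are not reduced. Consider the start $(X,\{x,z\},\emptyset)$. For $C_4$ it has $\nu<0$. In the other two cases it has $\nu=6$ and $r\ge1$, because $\iota(P_5)=1$ and $C_5$ is critical. This contradicts \eqref{eq-start}.

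(iv) We have $|P\cap\partial U|\ge2$, since otherwise $P\cap\partial U$ and one neighbor of $h$ in $P$ would yield a violation of (i). Now use Lemma \ref{la-cells}~(iii).

(v) If $s\ge1$, then Lemma \ref{la-key}~(iii) gives $e(G)\le(\alpha-4-\beta)-2-(\alpha-8)\le2$. So $s=0$, and the bound on $|Z|$ follows from Lemma \ref{la-key}~(ii). Adding to $S$ a common neighbor of two members of $\C^+$ would save two vertices, so there is no such neighbor. Finally, suppose that some $H\in\C^+$ has only one neighbor, and let $u\in H$ be adjacent to it. As $H$ is critical, adding $u$ to a set attaining $\iota(H\mid u)$ gives a minimum isolating set $D$ of $H$. The start $(H,D,\emptyset)$ has $\nu=e(H)\le6$ and $r\ge1$, contradicting \eqref{eq-start}.
\end{proof}

\section{Upper bounds}

We now rule out a smallest counterexample for each of the two pairs $(\alpha,\beta)$.

\subsection{Bounds in terms of order and pendants}

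\begin{thm}\label{thm-main}
Let $G\ne C_5$ be a connected graph of order $n\ge3$.
\begin{enumerate}
\item[(i)] If $G$ has no pendant, then $\iota(G)\le\frac{4n+4}{13}$.
\item[(ii)] If $G$ has a pendant, then $\iota(G)\le\frac{4n+p(G)}{13}$.
\end{enumerate}
Both bounds are sharp.
\end{thm}

\begin{proof}
Take $(\alpha,\beta)=(13,0)$, so that $e(G)=13\iota(G)-4n(G)$ and $\pi=p$.

(i) We have to show that $n_0=\infty$. Suppose not, and let $G$ be as in Lemma \ref{la-red}. Choose a vertex $v$ of degree at least $3$ and a neighbor $a$ of $v$, with $a$ in a thin cell if $G$ has one. By Lemma \ref{la-red}~(iii), this is possible and $a$ is not a neighbor of any thin cell.

Decompose $G$ at $v$. Let $Z_0$ be the set of vertices of $Z$ adjacent to no member of $\C^+$, and put $\lambda(H)=2|N(H)|+2-e(H)$ for $H\in\C^+$. By Lemma \ref{la-red}~(v), $|Z|=|Z_0|+\sum_{H\in\C^+}|N(H)|$. Since $\nu=9$ and $e(G)\ge5$, inequality \eqref{eq-basic} yields
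\begin{equation}\label{eq-13}
2\bigl(|Z|-1-|\U|-|\C^+|\bigr)+\sum_{U\in\U}\bigl(2-\nu(U)\bigr)+2|Z_0|+\sum_{H\in\C^+}\lambda(H)\le2 .
\end{equation}
A thin cell has $\lambda=1$. Every other member of $\C^+$ has $\lambda\ge2$: it is either a cell with at least three neighbors, or a graph of excess at most $4$ with at least two neighbors. Together with Lemma \ref{la-red}~(v), this shows that all terms on the left of \eqref{eq-13} are nonnegative.

The vertex $a$ lies in $Z_0$ or is adjacent to a member $Q$ of $\C^+$ that is not thin. Either possibility contributes at least $2$ to \eqref{eq-13}, so nothing else contributes. In the first case $Z=\{a\}$, which is impossible because $|Z|\ge3$. Hence $\C^+=\{Q\}$, $N(Q)=Z$ and $\lambda(Q)=2$. This forces $|Z|=3$, so $Z=N(v)$. Since the first two terms of \eqref{eq-13} vanish, there is exactly one unit $U$, and it has six vertices.

By Lemma \ref{la-red}~(iv), some $z\in Z$ has a neighbor $u\in U$ with $\iota(U-u)\le1$. Adding $z$ to $S$ saves one vertex in $U$ and one in $Q$, while $Z$ remains dominated by $v$. This contradicts $s=0$.

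(ii) Let $h$ be the hook of a pendant of $G$. As $n_0=\infty$, Lemmas \ref{la-cells}~(ii) and \ref{la-key}~(iv) give $e(G)=e(G\mid h)\le p(G)$.

It remains to prove sharpness. For $m\ge1$ and $j\ge0$, take $m$ copies of $F$ and $j$ copies of $P_3$. Form a clique on the $2m$ terminals and one end of each path, and call the resulting graph $G_{m,j}$. It has order $n=13m+3j$, and $p(G_{m,j})=j$. An isolating set meets each of the $j$ paths, so $\iota(G_{m,j})\ge4m+j$ by Lemma \ref{la-examples}~(ii). Thus equality holds in (ii) whenever $j\ge1$. The graph $G_{m,0}$ is $2$-connected and has isolation number $4m=\lfloor\frac{4n+4}{13}\rfloor$.

The additive term in (i) cannot be lowered either. Join two copies of $A$ by a perfect matching between their terminals. This graph, found in \cite{BoGo}, has $12$ vertices and no pendant. By Lemma \ref{la-examples}~(i), an isolating set with only one vertex in one copy has at least three in the other. So the isolation number is $4$.
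\end{proof}

\begin{cor}\label{cor-main}
Let $G\ne C_5$ be a connected graph of order $n\ge3$.
\begin{enumerate}
\item[(i)] $\iota(G)\le\bigl\lfloor\frac{4n+\max\{p(G),4\}}{13}\bigr\rfloor\le\frac n3$.
\item[(ii)] If $G$ is $2$-connected, then $\iota(G)\le\lfloor\frac{4n+4}{13}\rfloor$. This is attained for every $n$ divisible by $13$.
\item[(iii)] Let $t\ge0$ and $n>39t+12$. If $\iota(G)\ge\frac n3-t$, then $G$ has a separated family of pendants whose closed neighborhoods contain all but at most $39t$ vertices.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $n\ge12$ we have $\max\{p(G),4\}\le\frac n3$. For $3\le n\le11$ we have $p(G)\le3$ and $\lfloor\frac{4n+4}{13}\rfloor=\lfloor\frac n3\rfloor$.

(ii) If a $2$-connected graph has a pendant $P$, then $V=N[P]$ and so $p(G)\le2$. Hence the bound follows from (i). The graphs $G_{m,0}$ attain it.

(iii) Since $13\iota(G)-4n\ge\frac n3-13t>4$, item (i) gives $3p(G)\ge n-39t$.
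\end{proof}

Item (i) contains Theorem \ref{thm-CH}, and item (ii) answers the question of Boyer and Goddard. For $t=0$, item (iii) recovers their result that an extremal graph on more than $12$ vertices consists of pendants and their hooks.

\subsection{Bounds in terms of order: minimum degree three}

Deleting vertices does not preserve the condition $\delta(G)\ge3$. We therefore prove an inequality for all reduced graphs, in which $\iota^*$ takes the place of the degree condition.

\begin{thm}\label{thm-deg3}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item[(i)] If $G$ is reduced, then $9\iota(G)+\iota^*(G)\le3n+2$.
\item[(ii)] If $\delta(G)\ge3$, then $\iota(G)\le\frac{3n+2}{10}$, and this is sharp.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $(\alpha,\beta)=(18,2)$, so that $e(G)=2\,(9\iota(G)+\iota^*(G)-3n(G))$. Again we have to show that $n_0=\infty$. Suppose not, and let $G$ be as in Lemma \ref{la-red}. As $e(G)$ is even, $e(G)\ge6$.

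\medskip
\noindent{\it Claim 1. There is no cell $P=x_1x_2x_3x_4x_5x_1$ such that $\deg(x_4)=2$, $\deg(x_1)=\deg(x_2)=3$, and $x_1,x_2$ have a common neighbor $h$.}

Suppose there is one. By Lemma \ref{la-red}~(i), $\{x_3,x_5\}$ does not dominate $N(P)$, so $T=\{h,x_3,x_5\}$ is independent. Obtain $G'$ from $G-\{x_1,x_2,x_4\}$ by turning $T$ into a triangle. Then $G'$ is connected, and its vertices have the same degrees as in $G$. A pendant of $G'$ avoiding $T$ would be a pendant of $G$. So the closed neighborhood of every pendant of $G'$ contains $T$, and $\pi(G')\le2$.

Given $D'\subseteq V(G')$, form $D$ by adding one vertex to $D'$. Add $x_4$ if $h\in D'$, add $x_2$ if $h\notin D'$ and $x_5\in N_G[D']$, and add $x_1$ otherwise. We assert that
\[N_G[D]\supseteq N_{G'}[D']\cup\{h,x_1,x_2,x_5\},\]
and that $x_3\in N_G[D]$ whenever $D'$ covers $x_3x_5$ in $G'$. In the first two cases $D$ dominates $T\cup\{x_1,x_2\}$, so this is clear. In the third case $h\notin D'$ and $x_5\notin N_G[D']$. Hence $N_{G'}[D']$ can meet $\{x_3,x_5\}$ only if $x_3\in N_G[D']$, and the assertion holds again.

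It follows that $\iota(G)\le\iota(G'\mid h)+1$. Since $\deg(x_4)=2$, it also follows that $\iota^*(G)\le\iota^*(G')+1$. By Lemma \ref{la-key}~(iv),
\[e(G)\le e(G'\mid h)+18+2-6\cdot3\le\pi(G')+2\le4,\]
a contradiction. This proves Claim 1.

\medskip
Consider a decomposition at any vertex $v$ of degree at least $3$. A vertex $z\in Z$ \emph{relieves} a member of $\C^+$ if it is adjacent to it. It \emph{relieves} a heavy unit $U=P\cup\{h\}$ if $z\in N(P)$ and there is a vertex $y\in U$ such that
\begin{itemize}
\item $\{y,z\}$ covers all edges of $U$, and
\item $y=h$, or $N(h)\cap Z\subseteq N(v)$.
\end{itemize}
In both cases, adding $z$ to $S$ saves one vertex in the relieved component and keeps $Z$ dominated. As $s=0$, no vertex relieves two components.

\medskip
\noindent{\it Claim 2. Every heavy unit $U=P\cup\{h\}$ is relieved by some vertex. If $\Delta(G)=3$ and $Z=N(v)$, then it is relieved by at least two vertices.}

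If $h$ has no neighbor in $Z$, the first assertion follows from Lemma \ref{la-red}~(iv). Otherwise the edge that makes $U$ heavy lies in $P=x_1x_2x_3x_4x_5x_1$, say it is $x_1x_2$. Its ends are adjacent to $h$ and have degree exactly $3$. By Claim 1, $x_4$ has a neighbor $z\notin P$. The set $\{h,z\}$ dominates $h,x_1,x_2,x_4$, so it covers all edges of $U$. Since $s=0$, we have $z\ne h$. Hence $z\in Z$, and $z$ relieves $U$.

Now let $\Delta(G)=3$ and $Z=N(v)$. By Lemma \ref{la-red}~(ii), $P$ has at least two neighbors in $Z$. Let $z$ be any of them, adjacent to $u\in P$. Then $u$ is not adjacent to $h$. If $U-u\cong C_5$, the only vertices with three neighbors in $U$ are the two neighbors of $u$ on $P$. These are not adjacent, so $U$ would not be heavy. Thus $\iota(U-u)\le1$ by Lemma \ref{la-cells}~(iii), and $z$ relieves $U$. This proves Claim~2.

\medskip
Give each vertex of $Z$ a charge of $2$. Let each heavy unit take $1$, and each $H\in\C^+$ take $e(H)/2$, in equal shares from the vertices that relieve it. Denote by $\ch(z)$ the charge left at $z$. Since $\nu=12$ and $e(G)\ge6$, inequality \eqref{eq-basic} gives
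\begin{equation}\label{eq-10}
s^*+\sum_{z\in Z}\ch(z)\le3 .
\end{equation}
By Lemmas \ref{la-key}~(i) and \ref{la-red}~(ii),~(v), the possibilities are as follows.
\[\begin{array}{l|l}
z\text{ relieves}&\ch(z)\\ \hline
\text{nothing}&2\\
\text{a thin cell}&1/2\\
\text{another cell }H&2-3/|N(H)|\ge1\\
\text{a reduced graph }H&\text{at least }2-2/|N(H)|\ge1\\
\text{a heavy unit relieved by $i$ vertices}&2-1/i\ge1
\end{array}\]

\noindent{\it Claim 3. $G$ has no thin cell.}

Let $\{a,b\}$ be a thin cell, and decompose at the neighbor $v\ne b$ of $a$, which has degree at least $3$. The set $S^*\setminus\{a\}$ still dominates $v$, and edges at $a$ or $b$ play no role in $\iota^*(G)$. So $s^*\ge1$.

The vertex $a$ relieves no thin cell, by Lemma \ref{la-red}~(iii). It relieves no heavy unit either, because $b$ would then lie on the $5$-cycle of the unit and have degree at least $3$. Hence either $\ch(a)=2$, or $a$ and another vertex of $Z$ relieve the same member of $\C^+$ and have charge at least $1$ each. As $|Z|\ge3$ and all charges are positive, the total charge exceeds $2$. This contradicts \eqref{eq-10} and proves Claim 3.

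\medskip
\noindent{\it Claim 4. We have $\Delta(G)=3$. A decomposition at a vertex $v$ of degree $3$ has $Z=N(v)$ and $s^*=0$, and some component $Q_v$ of $G-N[v]$ is a cell with $N(Q_v)=N(v)$.}

By Claim 3, all charges are at least $1$. So \eqref{eq-10} forces $|Z|=3$, $s^*=0$ and $\ch(z)=1$ for all $z\in Z$. This applies to every $v$ of degree at least $3$, whence $\Delta(G)=3$ and $Z=N(v)$. By Claim 2 and the table, there is no heavy unit, and every vertex of $Z$ relieves a member of $\C^+$. By Lemma \ref{la-red}~(v), there is only one such member $Q_v$, and $N(Q_v)=Z$. The table shows that $Q_v$ is a cell. This proves Claim 4.

\medskip
We finish by distinguishing three cases.

\noindent{\it Case 1: $G$ has a vertex $a$ of degree $2$.} Its neighbors $v$ and $q$ have degree $3$ by Claim 3. Decompose at $v$; then $q\in Q_v$. A neighbor of $q$ of degree $3$ either lies in $Z\setminus\{a\}$, or lies in $Q_v$ and has a neighbor in $Z\setminus\{a\}$. Also $v$ has a neighbor in $Z\setminus\{a\}$. Thus $a$ can be removed from $S^*$, contradicting $s^*=0$.

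\noindent{\it Case 2: $G$ is cubic and $Q_v=\{q,q'\}$ for some $v$.} Each of $q,q'$ has two neighbors in $Z=N(v)$, so they have a common neighbor $x\in Z$. All three neighbors $v,q,q'$ of $x$ are dominated by $Z\setminus\{x\}$. So $x$ can be removed from $S^*$, again a contradiction.

\noindent{\it Case 3: $G$ is cubic and $Q_v\cong C_5$ for some $v$.} Five edges join $Q_v$ to $N(v)$. We may therefore write $N(v)=\{x,y,z\}$, where $x$ and $y$ have two neighbors each in $Q_v$, and $z$ has exactly one, say $q$. Neither $x$ nor $y$ is adjacent to $z$ or $q$. Hence the six vertices of $\{x,y\}\cup(Q_v\setminus\{q\})$ lie in one component of $G-N[z]$. But $v\in N(z)=N(Q_z)$, so the component $Q_z$ contains $x$ or $y$. This contradicts $|Q_z|\le5$ and completes the proof of (i).

\medskip
(ii) Suppose the bound fails for some order $n$, and choose a counterexample $G$ of this order with the most edges. Since $\iota^*(G)=\iota(G)$, item (i) shows that $G$ has a cell $P$ with at most one neighbor. As $\delta(G)\ge3$, the cell $P$ is a $5$-cycle whose vertices are all adjacent to a hook $h$. Let $G'$ arise by turning $P$ into a clique. A minimum isolating set of $G'$ meets $P\cup\{h\}$, and replacing its vertices in this set by $h$ gives an isolating set of $G$. So $\iota(G')\ge\iota(G)$, contrary to the choice of $G$.

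As for sharpness, the triangular prism has order $6$ and isolation number $2$, so it gives equality. Further, take $m\ge1$ copies of $J$ and join their terminals along a path. The resulting graph is connected, has minimum degree $3$ and has order $n=10m$. By Lemma \ref{la-examples}~(iii), its isolation number is at least $3m=\lfloor\frac{3n+2}{10}\rfloor$.
\end{proof}

The upper bound and the last construction settle the case $\delta=3$ of \cite[Problem 2]{CaHa}.

\begin{cor}
$f_c(3)=\frac3{10}$.
\end{cor}

\section{Open problems}

The prism shows that Theorem \ref{thm-deg3}~(ii) needs an additive term, but we know of no other graph that does.

\begin{prob}
Does $\iota(G)\le\frac3{10}n(G)$ hold for every connected graph $G$ with $\delta(G)\ge3$ other than the triangular prism?
\end{prob}

For $m\ge2$, our extremal graphs of minimum degree $3$ have cut vertices and are not regular. By \cite{ZiZy} and Theorem \ref{thm-deg3}, the asymptotically best constant for connected cubic graphs lies between $\frac27$ and $\frac3{10}$.

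\begin{prob}
Find the asymptotically best constant for connected cubic graphs, and for $3$-connected graphs.
\end{prob}

We have not settled the question of Caro and Hansberg \cite[Problem 1]{CaHa} whether $\iota(G)\le\frac27n(G)$ for minimum degree $4$. Theorem \ref{thm-deg3}~(i) suggests a stronger statement. Let $\iota^{**}(G)$ be the least size of a set covering all edges whose two ends have degree at least $4$.

\begin{prob}
Does every reduced graph $G$ satisfy $6\iota(G)+\iota^{**}(G)\le2n(G)$?
\end{prob}

\end{document}
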